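\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Edb}{\mathbb{E}}
\newcommand{\Rdb}{\mathbb{R}}
\newcommand{\Tdb}{\mathbb{T}}
\newcommand{\Zdb}{\mathbb{Z}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}
\newcommand{\gn}[1]{\bigl\Vert#1\bigr\Vert_{\gamma}}
\newcommand{\matnorm}[1]{\Vert#1\Vert_{{\rm Mat-}\gamma}}
\newcommand{\matnormR}[1]{\Vert#1\Vert_{{\rm Mat-}R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[]{$\gamma$-bounded representations of arbitrary $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be any $C^*$-algebra, let $X$ be a UMD space, or more generally an
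analytic UMD space, and let $w\colon A\to B(X)$ be a bounded homomorphism.
We prove that $w$ is matricially $R$-bounded if and only if it is uniformly
$R$-bounded on the abelian $C^*$-subalgebras of $A$. This is always the
case if $X$ has property $(\alpha)$. Kadison's similarity theorem, in its
completely bounded form, thus extends to these spaces, and no nuclearity is
needed there in Ricard's theorem. Conversely, if $A$ has no finite
dimensional representation, then every Banach space carrying a
nondegenerate $\gamma$-bounded representation of $A$ has property
$(\alpha)$. We give applications to non-amenable groups and to the Weyl
commutation relations.
\end{abstract}

\maketitle

\section{Introduction.}

Kadison asked in \cite{Ka} whether every bounded representation of a
$C^*$-algebra on Hilbert space is similar to a $*$-representation. By a
theorem of Haagerup \cite{Ha}, this amounts to asking whether it is
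completely bounded. A positive answer was recently given in \cite{O1}. In
the second form the question makes sense on every Banach space, provided
that Hilbertian sums are replaced by random sums. It is then tied to the
theory of group representations, since on a Banach space the
Day-Dixmier theorem becomes a statement about $\gamma$-boundedness
\cite{LM1}. Here we determine, for all $C^*$-algebras and all UMD spaces,
which representations are completely bounded in this sense.

Let $X$ be a complex Banach space. For a finite family $(x_k)_k$ of $X$,
indexed by any set, we put
$$
\gn{(x_k)_k}=\Bigl(\Edb\,\Bignorm{\sum_k g_kx_k}^2\Bigr)^{\frac12},
$$
where the $g_k$ are independent standard complex Gaussian variables. A set
$F\subset B(X)$ is called $\gamma$-bounded if
$\gn{(T_kx_k)_k}\leq C\gn{(x_k)_k}$ for some $C$ and all finite families
$(T_k)_k$ of $F$ and $(x_k)_k$ of $X$. The best $C$ is denoted by
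$\gamma(F)$. A homomorphism $w\colon A\to B(X)$ on a $C^*$-algebra is
$\gamma$-bounded if the image of the unit ball is, and $\gamma(w)$ is the
corresponding constant. Following \cite{KL,LM1}, we call $w$ matricially
$\gamma$-bounded if
$$
\Bignorm{\Bigl(\sum_j w(a_{ij})x_j\Bigr)_i}_\gamma
\leq C\,\norm{[a_{ij}]}_{M_n(A)}\,\gn{(x_j)_j}
$$
with $C$ independent of $n$, of $[a_{ij}]\in M_n(A)$ and of the $x_j$. The
best $C$ is denoted by $\matnorm{w}$. Rademacher variables give rise in the
same way to $R$-boundedness, to matricial $R$-boundedness and to the
constant $\matnormR{w}$. If $X$ has finite cotype, the Gaussian and
Rademacher notions agree. If $X$ is a Hilbert space, then
$\gamma(w)=\norm{w}$ and $\matnorm{w}$ is the completely bounded norm.

The positive results in the literature concern spaces with Pisier's
property $(\alpha)$. On such a space, bounded representations of abelian
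$C^*$-algebras are $R$-bounded (de Pagter and Ricker \cite{DR}), and even
matricially $R$-bounded (Kriegler and Le Merdy \cite{KL}). Ricard extended
this to nuclear $C^*$-algebras. His theorem appears as \cite[Thm. 5.1]{LM1},
where Le Merdy combines it with transference to show that a representation
of an amenable group $G$ on such a space extends to $C^*(G)$ exactly when
it is $R$-bounded. Ricard's proof uses Connes's theorem to reduce to finite
dimensional algebras, so it does not reach, for instance, the
$C^*$-algebras of free groups. Later work on non-amenable groups
\cite{LM2} and on Hilbert space models \cite{KLW} draws consequences from
$\gamma$-boundedness, whereas our problem is to establish it. The theorem
of \cite{O1} does not settle this either. It upgrades $\gamma$-boundedness
to matricial $\gamma$-boundedness (Corollary \ref{2Upgrade}), but
$\gamma$-boundedness itself is an empty condition on Hilbert space.

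\smallskip
Our main results are as follows. Let $A$ be an arbitrary $C^*$-algebra,
let $X$ be an analytic UMD space and let $w\colon A\to B(X)$ be a bounded
homomorphism.

\smallskip
{\it If $X$ has property $(\alpha)$, then $w$ is matricially $R$-bounded}
(Theorem \ref{5Alpha}). This applies to $L^1$-spaces and to all subspaces
of quotients of $L^p$-spaces, $1<p<\infty$.

\smallskip
{\it In general, $w$ is matricially $R$-bounded if and only if
\begin{equation}\label{1Kappa}
\kappa(w):=\sup\bigl\{\gamma(w_{\vert C^*(h)})\,:\,h=h^*\in A\bigr\}
\end{equation}
is finite} (Theorem \ref{5Abelian}). Here $C^*(h)$ is the $C^*$-algebra
generated by $h$. So the only obstruction comes from the functional
calculus of single self-adjoint elements. This covers the noncommutative
$L^p$-spaces for $1<p<\infty$, which usually fail property $(\alpha)$.

\smallskip
{\it If $A$ has no nonzero finite dimensional $*$-representation and $w$ is
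nondegenerate, then $w$ is $R$-bounded if and only if $X$ has property
$(\alpha)$} (Corollary \ref{5Dichotomy}). For these algebras, which include
the reduced $C^*$-algebras of all non-amenable locally compact groups,
$R$-boundedness depends on the space only and not on the representation.
The `only if' part is a converse to Ricard's theorem, and it holds on every
Banach space (Theorem \ref{3Main}).

\smallskip
We have not been able to decide whether the first result holds without the
analytic UMD assumption. This question is stated at the end of the paper.

The idea of the proof is to insert given unitaries $u_1,\ldots,u_m$ in a
single random word $B=W_mu_mW_{m-1}\cdots u_1W_0$, where the $W_k$ are
independent random unitary matrices. Cutting the word at $u_k$ gives
$B=L_ku_kR_k$, hence
$$
\sum_k L_ku_kx_k=B\Bigl(\sum_k R_k^*x_k\Bigr).
$$
The two sums are martingales, with opposite directions of time. We show
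that their norms are equivalent to $\gn{(u_kx_k)_k}$ and $\gn{(x_k)_k}$
respectively, with constants independent of $m$. The boundedness of the one
operator $B$ then gives the $\gamma$-boundedness of the family $(u_k)_k$.

Section 2 contains background material and a reduction to von Neumann
algebras. In Section 3 we study matrix units and prove that property
$(\alpha)$ is necessary. Section 4 provides the estimates needed to compute
the norms of the above martingales. The main theorems are proved in
Section 5, and Section 6 deals with groups. The theorem of \cite{O1} is
used in Section 5 only to pass from $\gamma$-boundedness to its matricial
version.

\smallskip
Let us fix some conventions. For a random vector $V$ we write
$\norm{V}_p=(\Edb\norm{V}^p)^{1/p}$. The letters $g$ and $\varepsilon$
denote Gaussian and Rademacher variables, and $z,\zeta$ denote Steinhaus
variables, that is, variables uniformly distributed on $\Tdb$. Variables
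with different names or indices are independent. A homomorphism
$w\colon A\to B(X)$ is nondegenerate if $w(A)X$ spans a dense subspace of
$X$. Our references are \cite{HNVW} for random sums and Banach space
geometry, and \cite{KR} for von Neumann algebras.

\section{Preliminaries on random sums and second duals.}

We will constantly use the ideal property of Gaussian sums, see
\cite[Lem. 2.1]{LM1}: for any scalar matrix $[t_{ij}]$,
\begin{equation}\label{2Ideal}
\Bignorm{\Bigl(\sum_j t_{ij}x_j\Bigr)_i}_\gamma
\leq\norm{[t_{ij}]}_{\ell^2\to\ell^2}\,\gn{(x_j)_j}.
\end{equation}
In particular, applying an isometric matrix to a family does not change its
norm. Examples are the multiplication of each $x_j$ by a unimodular scalar,
and the replacement of each $x_j$ by $n$ copies of $n^{-1/2}x_j$.

The space $X$ has property $(\alpha)$ \cite{P1} if there is a constant $C$
such that
$$
\Bignorm{\sum_{i,j}\varepsilon_i\varepsilon'_j\,t_{ij}x_{ij}}_2\leq
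C\,\Bignorm{\sum_{i,j}\varepsilon_i\varepsilon'_j\,x_{ij}}_2
$$
for all finite families of vectors $x_{ij}$ and of scalars
$\vert t_{ij}\vert\leq1$. Such a space has finite cotype, so its Gaussian,
Rademacher and Steinhaus sums have equivalent norms. Taking independent
random signs for the $t_{ij}$, we obtain equivalences
\begin{equation}\label{2Alpha}
\Bignorm{\sum_{i,j}\zeta_i\zeta'_j\,x_{ij}}_2\approx
\Bignorm{\sum_{i,j}g_ig'_j\,x_{ij}}_2\approx\gn{(x_{ij})_{i,j}},
\end{equation}
with constants depending only on $X$.

An analytic martingale is a finite sum $\sum_j z_jv_j$, where
$v_j=v_j(z_1,\ldots,z_{j-1})$ is a continuous $X$-valued function. The
space $X$ is an analytic UMD space \cite{Ga} if there is a constant $\beta$
such that
$$
\Bignorm{\sum_j\theta_jz_jv_j}_2\leq\beta\,\Bignorm{\sum_j z_jv_j}_2
$$
for all analytic martingales and all $\theta_j\in\Tdb$. All UMD spaces and
all $L^1$-spaces have this property, and it implies finite cotype. We use
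it only through the following standard decoupling inequality.

\begin{lemma}\label{2Dec}
For any analytic martingale in an analytic UMD space,
$$
\beta^{-1}\Bignorm{\sum_j z_jv_j}_2\leq\Bignorm{\sum_j\zeta_jv_j}_2
\leq\beta\,\Bignorm{\sum_j z_jv_j}_2.
$$
\end{lemma}

\begin{proof}
Applying the definition with $\theta_j$ and then with
$\overline{\theta_j}$, we see that $\sum_j\theta_jz_jv_j$ and
$\sum_jz_jv_j$ have $\beta$-equivalent norms. Now choose the $\theta_j$
independently and uniformly in $\Tdb$. Then the $\theta_jz_j$ form a
Steinhaus family independent of $(z_j)_j$.
\end{proof}

By local reflexivity, all these inequalities, as well as cotype
inequalities, pass from $X$ to the subspaces of $X^{**}$ with the same
constants. For the same reason we have, isometrically,
\begin{equation}\label{2Bidual}
\bigl(X^m,\norm{\ }_\gamma\bigr)^{**}=\bigl((X^{**})^m,\norm{\ }_\gamma\bigr),
\qquad m\geq1.
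\end{equation}
In particular, the norm on the right is $w^*$-lower semicontinuous.

Next we explain what the Hilbert space theory contributes. According to
\cite[Thm. 1.1]{O1}, any bounded unital homomorphism from a unital
$C^*$-algebra $A$ into $B(H)$ is similar to a $*$-homomorphism. Pisier
\cite{P2,P3} showed that a unital $C^*$-algebra with this property has
finite length. This means that there are constants $d$ and $C$ such that
for any $n$, any $a\in M_n(A)$ can be written as
\begin{equation}\label{2Length}
a=t_0D_1t_1\cdots D_dt_d,\qquad
\prod_{i=0}^d\norm{t_i}\prod_{i=1}^d\norm{D_i}\leq C\norm{a},
\end{equation}
with rectangular scalar matrices $t_i$ and diagonal matrices $D_i$ over
$A$. Every separable unital $C^*$-algebra is a quotient of
$C^*(\mathbb{F}_\infty)$, so the constants of the latter algebra work for
all $A$.

\begin{corollary}\label{2Upgrade}
Let $A$ be a $C^*$-algebra and let $X$ be a Banach space. Any
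$\gamma$-bounded homomorphism $w\colon A\to B(X)$ is matricially
$\gamma$-bounded, and $\matnorm{w}\leq C(2\gamma(w)+1)^d$ for absolute
constants $C,d$.
\end{corollary}

\begin{proof}
The unital extension of $w$ to the unitization of $A$ has $\gamma$-bound at
most $2\gamma(w)+1$. This controls the factors $D_i$ in (\ref{2Length}),
and (\ref{2Ideal}) controls the factors $t_i$.
\end{proof}

We will work with von Neumann algebras. By a partition we mean a finite
family of mutually orthogonal projections with sum $1$.

\begin{definition}\label{2Adm}
Let $M$ be a von Neumann algebra, let $Y$ be a Banach space and let
$K\geq1$. A unital homomorphism $\rho\colon M\to B(Y)$ is called
$K$-admissible if $\norm{\rho}\leq K$ and if, for every partition $(p_j)_j$
in $M$, the restriction of $\rho$ to ${\rm Span}\{p_j\}$ has $\gamma$-bound
at most $K$.
\end{definition}

Let $w\colon A\to B(X)$ be a nonzero bounded homomorphism. There is a
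$w^*$-continuous homomorphism $\rho\colon A^{**}\to B(X^{**})$ such that
$\rho(a)=w(a)^{**}$ for $a\in A$, and $\norm{\rho}=\norm{w}$. (See
\cite[Lem. 2.3]{KL} and the proof of \cite[Thm. 5.1]{LM1}.) Since $\rho(1)$
is a nonzero idempotent, $\norm{w}\geq1$. We let $Y=\rho(1)X^{**}$, and we
regard $\rho$ as a unital homomorphism into $B(Y)$. For $a\in A$ and
$x\in X$ we have $w(a)x=\rho(a)\rho(1)x\in Y$. Hence
\begin{equation}\label{2Back}
\gamma(w)\leq\norm{w}\,\gamma\bigl(\rho\colon A^{**}\to B(Y)\bigr),
\end{equation}
and $X\subset Y$ if $w$ is nondegenerate.

\begin{lemma}\label{2Transfer}\
\begin{itemize}
\item[(1)] If $\kappa(w)<\infty$, then $\rho$ is $K$-admissible with
$K=\max\{\norm{w},\kappa(w)\}$.
\item[(2)] If $X$ has property $(\alpha)$, then $\rho$ is $K$-admissible
with $K=C_X\norm{w}^2$, where $C_X$ depends only on $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(p_1,\ldots,p_n)$ be a partition in $A^{**}$ and let $d_1,\ldots,d_m$
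be contractions in its span. Put $h=\sum_j jp_j$. Then $d_k=f_k(h)$ for
some continuous function $f_k$ on $\Rdb$ with $\vert f_k\vert\leq1$ and
$f_k(0)=0$. By Kaplansky's density theorem, $h$ is the strong limit of a
bounded net $(h_\iota)_\iota$ of self-adjoint elements of $A$. Then
$f_k(h_\iota)$ lies in the unit ball of $C^*(h_\iota)$ and tends to $d_k$
in the $w^*$-topology. By (\ref{2Bidual}),
$$
\gn{(\rho(f_k(h_\iota))x_k)_k}\leq\kappa(w)\gn{(x_k)_k},
\qquad x_k\in X^{**},
$$
and we get (1) in the limit. Part (2) is the abelian case of
\cite[Thm. 5.1]{LM1}, applied to ${\rm Span}\{p_j\}$ acting on $Y$.
\end{proof}

Any von Neumann algebra has a central decomposition
\begin{equation}\label{2Types}
M=M^{\rm f}\oplus M^{\infty},
\end{equation}
where $M^{\rm f}$ is finite of type I and $M^\infty$ has no such direct
summand. For every $N\geq1$, the unit of $M^\infty$ is a sum of $N$
equivalent orthogonal projections \cite[Lem. 6.3.3 and 6.5.6]{KR}. In
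general we call $M$ {\it divisible} if, for every $N$, it contains matrix
units $(e_{ab})_{1\leq a,b\leq N}$ with $\sum_ae_{aa}=1$. Thus $M^\infty$
is divisible. If $\rho\colon M\to B(Y)$ is $K$-admissible, then
(\ref{2Types}) induces a decomposition $Y=Y^{\rm f}\oplus Y^\infty$, and
the actions of $M^{\rm f}$ on $Y^{\rm f}$ and of $M^\infty$ on $Y^\infty$
are $K$-admissible.

\section{Matrix units and the necessity of property $(\alpha)$.}

The aim of this section is the following result, in which the Banach space
is arbitrary.

\begin{theorem}\label{3Main}
Let $A$ be a $C^*$-algebra with no nonzero finite dimensional
$*$-representation, and let $w\colon A\to B(X)$ be a nondegenerate bounded
homomorphism. If $\kappa(w)<\infty$, and in particular if $w$ is
$\gamma$-bounded, then $X$ has property $(\alpha)$.
\end{theorem}

We fix a $K$-admissible homomorphism $\rho\colon M\to B(Y)$, and from now
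on we write $ax$ for $\rho(a)x$. In this section, the symbol $\approx$
denotes an equivalence whose constants are fixed powers of $K$.

\begin{lemma}\label{3Part}
For any partition $(p_1,\ldots,p_n)$ and any finite family $(x_k)_k$ of
$Y$,
$$
K^{-1}\gn{(x_k)_k}\leq\gn{(p_jx_k)_{j,k}}\leq K\gn{(x_k)_k}.
$$
\end{lemma}

\begin{proof}
Let $\omega$ be a primitive $n$th root of unity and let
$d_s=\sum_j\omega^{sj}p_j$ for $1\leq s\leq n$. By (\ref{2Ideal}),
$$
\gn{(x_k)_k}=\gn{(n^{-\frac12}x_k)_{s,k}}\qquad\hbox{and}\qquad
\gn{(p_jx_k)_{j,k}}=\gn{(n^{-\frac12}d_sx_k)_{s,k}}.
$$
The $d_s$ and their inverses are contractions in ${\rm Span}\{p_j\}$, so
the two right-hand sides are $K$-equivalent.
\end{proof}

The next lemma is a variant of Ricard's argument \cite[Lem. 5.2]{LM1}, with
admissibility in place of property $(\alpha)$.

\begin{lemma}\label{3Units}
Let $E=\oplus_tM_{n_t}$ be a finite dimensional $*$-subalgebra of $M$
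containing $1$, with matrix units $e^t_{ij}$. Then for any finite family
$(x_k)_k$ of $Y$,
\begin{equation}\label{3Split}
\gn{(e^t_{1j}x_k)_{t,j,k}}\approx\gn{(x_k)_k}.
\end{equation}
Moreover $\gamma(\rho_{\vert E})\leq K^{10}$.
\end{lemma}

\begin{proof}
Let $F\in E$ be the direct sum of the unitary Fourier matrices, so that the
entries of its $t$th block have modulus $n_t^{-1/2}$. By Lemma \ref{3Part},
any finite family $(y_l)_l$ has a norm which is $K^2$-equivalent to that of
$(e^s_{ii}Fy_l)_{s,i,l}$. Apply this to $(e^t_{jj}x_k)_{t,j,k}$ and to
$(e^t_{1j}x_k)_{t,j,k}$. Up to zero terms and unimodular factors, both are
transformed into
$$
\bigl(n_t^{-\frac12}e^t_{ij}x_k\bigr)_{t,i,j,k}.
$$
Their norms are therefore $K^4$-equivalent. One more use of Lemma
\ref{3Part} gives (\ref{3Split}), with constant $K^5$.

Now let $a_k=\sum_{t,i,j}a^t_{k,ij}e^t_{ij}$ be contractions in $E$. Since
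$e^t_{1i}a_k=\sum_ja^t_{k,ij}e^t_{1j}$, the family $(e^t_{1i}a_kx_k)$ is
the image of $(e^t_{1j}x_k)$ under a block diagonal scalar contraction. The
last assertion follows from (\ref{2Ideal}) and (\ref{3Split}).
\end{proof}

\begin{proposition}\label{3Alpha}
If $M$ is divisible, then $Y$ has property $(\alpha)$.
\end{proposition}

\begin{proof}
Fix $n\geq2$, let $N=n^2$ and let $(e_{ab})$ be $N\times N$ matrix units
with $\sum_ae_{aa}=1$. For any $y_1,\ldots,y_N\in Y$, two applications of
(\ref{3Split}) and the rule $e_{1c}e_{ab}=\delta_{ca}e_{1b}$ give
\begin{equation}\label{3Rows}
\gn{(e_{ab}y_a)_{a,b}}\approx\gn{(e_{1b}y_a)_{a,b}}\approx\gn{(y_a)_a}.
\end{equation}
Consider the Gaussian matrix $\Gamma=N^{-1/2}\sum_{a,b}g_{ab}e_{ab}$.
Taking $y_a=N^{-1/2}y$ in (\ref{3Rows}), we get
$\norm{\Gamma y}_2\approx\norm{y}$ for all $y\in Y$.

Identify the indices $a$ with the pairs $(a',a'')\in\{1,\ldots,n\}^2$. Let
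$\omega$ be a primitive $n$th root of unity, and put
$$
D_i=\sum_a\omega^{ia'}e_{aa},\qquad D'_j=\sum_a\omega^{ja''}e_{aa},
\qquad 1\leq i,j\leq n.
$$
Let $(x_{ij})_{1\leq i,j\leq n}$ be a family of $Y$. We have
\begin{align*}
\Bignorm{\sum_{i,j}g_ig'_j\,x_{ij}}_2
&\approx\Bignorm{\sum_{i,j}g_ig'_j\,\Gamma x_{ij}}_2\\
&\approx\Bignorm{\sum_{i,j}g_ig'_j\,D'_j\Gamma x_{ij}}_2
\approx\Bignorm{\sum_{i,j}g_ig'_j\,D_iD'_j\Gamma x_{ij}}_2.
\end{align*}
For the second equivalence we fix $\Gamma$ and the $g_i$, and we apply
admissibility to the resulting Gaussian sum in the $g'_j$. The third one is
obtained in the same way, by fixing $\Gamma$ and the $g'_j$.

For any scalars $\lambda_{ij}$,
$$
\sum_{i,j}\lambda_{ij}D_iD'_j\Gamma x_{ij}=\sum_{a,b}g_{ab}\,e_{ab}y_a,
\quad\hbox{where}\quad
y_a=N^{-\frac12}\sum_{i,j}\omega^{ia'+ja''}\lambda_{ij}x_{ij}.
$$
The $N\times N$ matrix $[N^{-1/2}\omega^{ia'+ja''}]$ is unitary. So by
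(\ref{3Rows}), the $L^2$-norm of this sum is equivalent to
$\gn{(\lambda_{ij}x_{ij})_{i,j}}$. With $\lambda_{ij}=g_ig'_j$ we arrive at
$$
\Bignorm{\sum_{i,j}g_ig'_j\,x_{ij}}_2^2\approx
\Edb\,\gn{(g_ig'_j\,x_{ij})_{i,j}}^2.
$$
The right-hand side cannot increase when the $x_{ij}$ are multiplied by
scalars of modulus at most $1$. Hence there is a constant $C$, independent
of $n$, such that
\begin{equation}\label{3Gauss}
\Bignorm{\sum_{i,j}g_ig'_j\,t_{ij}x_{ij}}_2\leq
C\,\Bignorm{\sum_{i,j}g_ig'_j\,x_{ij}}_2,\qquad\vert t_{ij}\vert\leq1.
\end{equation}

This inequality does not hold uniformly in the spaces $M_n$. Indeed, let
$x_{ij}$ be $\omega^{ij}$ times the $(i,j)$ matrix unit, and let
$t_{ij}=\omega^{-ij}$. The norm on the left is $n$, and the one on the
right is at most $n^{1/2}\,\Edb\max_i\vert g_i\vert^2=O(n^{1/2}\log n)$.
Every finite dimensional space embeds almost isometrically into some
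$\ell^\infty_r$, so $Y$ does not contain the spaces $\ell^\infty_r$
uniformly. By the Maurey-Pisier theorem, $Y$ has finite cotype. We may then
replace the two Gaussian sequences in (\ref{3Gauss}), one after the other,
by Rademacher sequences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{3Main}]
We may assume that $X\neq\{0\}$. Suppose that $A^{**}$ has a nonzero direct
summand $M_n(Z)$, with $Z$ abelian. The image of $A$ in $M_n(Z)$ is nonzero
by $w^*$-density, so some character of $Z$ yields a nonzero
$*$-homomorphism $A\to M_n$. This is excluded, hence $A^{**}$ is divisible.
By Lemma \ref{2Transfer} and Proposition \ref{3Alpha}, the space
$Y=\rho(1)X^{**}$ has property $(\alpha)$, and it contains $X$.
\end{proof}

\section{Row and column estimates.}

In this section $\rho\colon M\to B(Y)$ is $K$-admissible and $Y$ is an
analytic UMD space with property $(\alpha)$. We fix an integer $q\geq2$
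such that $Y$ has cotype $q$. From now on the constants implicit in
$\lesssim$ and $\approx$ have the form $CK^d$. Here $d$ is absolute, and
$C$ depends only on $q$, on the cotype $q$ constant of $Y$ and on the
constants of the inequalities for random sums recalled in Section 2.

We first prove a Gaussian version of the row and column inequalities which
are familiar in the Hilbertian similarity problem since \cite{Ha}. Two
lemmas are needed. The first one is in the spirit of \cite{Bu}.

\begin{lemma}\label{4Moments}
For every integer $r\geq1$ there is a constant $c_r\geq 1$ with the
following property. If $h_1,\ldots,h_n\in M$ are self-adjoint and
$\sum_ih_i^2\leq1$, then $S=\sum_i\varepsilon_ih_i$ satisfies
$\norm{\Edb S^{2r}}\leq c_r$.
\end{lemma}

\begin{proof}
For a set partition $\mathcal P$ of $\{1,\ldots,2r\}$, let $S_{\mathcal P}$
be the sum of the products $h_{i_1}\cdots h_{i_{2r}}$ over all
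multi-indices which are constant on each block of $\mathcal P$. By the
moment-cumulant formula, $\Edb S^{2r}$ is a linear combination, with
coefficients depending only on $\mathcal P$, of those $S_{\mathcal P}$ for
which $\mathcal P$ has no singleton. So it is enough to check that
$\norm{S_{\mathcal P}}\leq1$ for such a $\mathcal P$.

Tensor $M$ with one copy of $M_n$ for each block $b$, and let $E^b_{ij}$ be
the matrix units of that copy. For $s\in b$, define $T_s$ to be
$$
\sum_ih_i\otimes E^b_{1i},\qquad\sum_ih_i\otimes E^b_{i1}
\qquad\hbox{or}\qquad\sum_ih_i\otimes E^b_{ii},
$$
according as $s$ is the first element of $b$, the last one, or neither.
Each $T_s$ is a contraction, and
$T_1\cdots T_{2r}=S_{\mathcal P}\otimes\prod_bE^b_{11}$.
\end{proof}

\begin{lemma}\label{4Small}
Let $P$ be a random projection of $M$ taking finitely many values, and
assume that $\norm{\Edb P}\leq\delta$ for some $\delta>0$. Then
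$\norm{Px}_q\lesssim\delta^{1/q}\norm{x}$ for all $x\in Y$.
\end{lemma}

\begin{proof}
We may assume that $\delta\leq1$. Let $P_1,\ldots,P_n$ be arbitrary
projections of $M$. Put $Q_j=(1-P_{j+1})\cdots(1-P_n)$, with $Q_n=1$, and
consider the unitaries $U_j=1-P_j+z_jP_j$. By telescoping,
$$
U_1\cdots U_nx-Q_0x=\sum_{j=1}^nz_j\,U_1\cdots U_{j-1}P_jQ_jx.
$$
This is an analytic martingale of norm at most $2K\norm{x}$, and the
coefficient of $z_j$ has norm at least $K^{-1}\norm{P_jQ_jx}$. By Lemma
\ref{2Dec} and the cotype $q$ inequality,
$$
\Bigl(\sum_{j=1}^n\norm{P_jQ_jx}^q\Bigr)^{\frac1q}\lesssim\norm{x}.
$$

Now let the $P_j$ be independent copies of $P$, with
$n=\lceil1/\delta\rceil$. Then $Q_j$ is independent of $P_j$ and
$\Edb Q_j=(1-\Edb P)^{n-j}$. Let $a=n^{-1}\sum_{j=1}^n\Edb Q_j$. Convexity
and Jensen's inequality give
$$
\norm{Pax}_q\leq
\Bigl(\frac1n\sum_{j=1}^n\Edb\norm{P_jQ_jx}^q\Bigr)^{\frac1q}
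\lesssim\delta^{\frac1q}\norm{x}.
$$
Finally $a\geq n^{-1}\sum_{j=0}^{n-1}(1-j\delta)\geq\frac12$. Thus $a$ is
invertible in $M$ with $\norm{a^{-1}}\leq2$, and we may replace $x$ by
$a^{-1}x$.
\end{proof}

\begin{proposition}\label{4Column}
Let $(a_i)_i$ be a finite family of $M$ with
$\sum_ia_i^*a_i=\sum_ia_ia_i^*=1$. Then for any finite family $(x_k)_k$ of
$Y$,
$$
\gn{(a_ix_k)_{i,k}}\approx\gn{(x_k)_k}.
$$
\end{proposition}

\begin{proof}
Let $(h_i)_i$ and $S$ be as in Lemma \ref{4Moments}. We claim that
\begin{equation}\label{4Two}
\gn{(h_ix)_i}\lesssim\norm{x}\qquad\hbox{and}\qquad
\Bignorm{\sum_ih_iy_i}\lesssim\gn{(y_i)_i}
\end{equation}
for all $x$ and $y_i$ in $Y$.

Let $P_0$ be the spectral projection of $\vert S\vert$ for $[0,1]$, and for
$l\geq1$ let $P_l$ be the one for $(2^{l-1},2^l]$. For $l\geq 1$ we have
$P_l\leq2^{-2q(l-1)}S^{2q}$, hence $\norm{\Edb P_l}\leq c_q2^{-2q(l-1)}$.
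By Lemma \ref{4Small}, $\norm{P_lx}_q\lesssim4^{-l}\norm{x}$ for all
$l\geq0$. Since $Sx=\sum_l(SP_l)P_lx$ and $\norm{SP_l}\leq2^l$, we obtain
$$
\norm{Sx}_2\leq K\sum_{l\geq0}2^l\norm{P_lx}_q\lesssim\norm{x}.
$$
This is the first inequality in (\ref{4Two}).

For the second one we use the truncation argument by which Haagerup and
Musat \cite{HM} prove the noncommutative Khintchine inequality of
\cite{LP}. Let $\lambda=c_2^{1/2}/2$ and let $T=\tau(S)$, where
$\tau(t)=\max\{-\lambda,\min\{t,\lambda\}\}$. Then
$$
h_i=\Edb(\varepsilon_iT)+h'_i,\qquad\hbox{with}\quad
h'_i=\Edb\bigl(\varepsilon_i(S-T)\bigr).
$$
As $\vert t-\tau(t)\vert\leq t^2/(4\lambda)$, Bessel's inequality yields
$$
\sum_i(h'_i)^2\leq\Edb(S-T)^2\leq\frac{\Edb S^4}{16\lambda^2}\leq\frac14.
$$
On the other hand,
$$
\Bignorm{\sum_i\Edb(\varepsilon_iT)y_i}
=\Bignorm{\Edb\Bigl(T\sum_i\varepsilon_iy_i\Bigr)}
\leq K\lambda\,\Bignorm{\sum_i\varepsilon_iy_i}_2.
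$$
Repeating the argument with the self-adjoint elements $2h'_i$, and so on,
we find that
$\norm{\sum_ih_iy_i}\leq2K\lambda\norm{\sum_i\varepsilon_iy_i}_2$. This
proves the claim.

We have $\sum_i\bigl(({\rm Re}\,a_i)^2+({\rm Im}\,a_i)^2\bigr)=1$. Hence
(\ref{4Two}) remains valid with $a_i$ or $a_i^*$ in place of $h_i$. Since
$x=\sum_ia_i^*(a_ix)$, it follows that $\gn{(a_ix)_i}\approx\norm{x}$. To
conclude, apply this to $x=\sum_kg'_kx_k$, integrate, and use
(\ref{2Alpha}).
\end{proof}

In Proposition \ref{4Column} the same operators act on all the $x_k$. The
next result allows them to depend on $k$, provided that each $x_k$ is first
spread out by sufficiently many matrix units.

\begin{proposition}\label{4Spread}
Let $(e_{ab})$ be $N\times N$ matrix units in $M$ with $\sum_ae_{aa}=1$.
For any unitaries $v_1,\ldots,v_N$ of $M$ and any $x_1,\ldots,x_N\in Y$,
$$
N^{-\frac12}\gn{(v_ke_{ab}x_k)_{k,a,b}}\approx\gn{(x_k)_k}.
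$$
\end{proposition}

\begin{proof}
All indices run from $1$ to $N$. Define
$$
y_b=\sum_ke_{kb}x_k\in Y\qquad\hbox{and}\qquad
s_{ia}=N^{-\frac12}\sum_ke_{ki}v_ke_{ak}\in M.
$$
Since $e_{1k}y_b=e_{1b}x_k$, two applications of (\ref{3Split}) show that
\begin{equation}\label{4y}
\gn{(y_b)_b}\approx\gn{(x_k)_k}.
\end{equation}
Likewise $e_{1k}s_{ia}y_b=N^{-1/2}e_{1i}v_ke_{ab}x_k$, and therefore
\begin{equation}\label{4s}
\gn{(s_{ia}y_b)_{i,a,b}}\approx N^{-\frac12}\gn{(v_ke_{ab}x_k)_{k,a,b}}.
\end{equation}
Finally,
$$
\sum_{i,a}s_{ia}^*s_{ia}=\frac1N\sum_{k,i,a}e_{ka}v_k^*e_{ii}v_ke_{ak}=1,
\qquad
\sum_{i,a}s_{ia}s_{ia}^*=\frac1N\sum_{k,i,a}e_{ki}v_ke_{aa}v_k^*e_{ik}=1.
$$
By Proposition \ref{4Column}, the left-hand sides of (\ref{4y}) and
(\ref{4s}) are equivalent.
\end{proof}

\section{Representations of arbitrary $C^*$-algebras on analytic UMD spaces}

\begin{theorem}\label{5Alpha}
Let $X$ be an analytic UMD space with property $(\alpha)$ and let $A$ be
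any $C^*$-algebra. Then every bounded homomorphism $w\colon A\to B(X)$ is
matricially $R$-bounded, and
$$
\matnormR{w}\leq C_X\norm{w}^d,
$$
where $d$ is an absolute constant and $C_X$ depends only on $X$.
\end{theorem}

In the next two statements we keep the assumptions and conventions of
Section 4. Let $(e_{ab})$ be $N\times N$ matrix units in $M$ with
$\sum_ae_{aa}=1$. By a {\it flat random unitary} we mean an element
$$
W=\sum_{a,b}z_af_{ab}z'_b\,e_{ab},
$$
where $[f_{ab}]$ is a fixed unitary matrix with
$\vert f_{ab}\vert=N^{-1/2}$, for instance the Fourier matrix. The adjoint
$W^*$ is again a flat random unitary. It is built on the adjoint matrix and
on the Steinhaus variables $\overline{z'_b}$ and $\overline{z_a}$.

\begin{lemma}\label{5Chain}
Let $W_1,\ldots,W_N$ be flat random unitaries, built on independent sets of
Steinhaus variables. For each $k$, let $v_k$ be a unitary of $M$ which
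depends continuously on $W_1,\ldots,W_{k-1}$. Then for any
$x_1,\ldots,x_N\in Y$,
$$
\Bignorm{\sum_kv_kW_kx_k}_2\approx\gn{(x_k)_k}.
$$
\end{lemma}

\begin{proof}
Write $W_k=\sum_{a,b}z_{ka}f^k_{ab}z'_{kb}e_{ab}$ and put
$y_{kab}=f^k_{ab}v_ke_{ab}x_k$, so that
$$
\sum_kv_kW_kx_k=\sum_{k,a,b}z_{ka}z'_{kb}\,y_{kab}.
$$
List the variables in the order
$(z_{1a})_a,(z'_{1b})_b,(z_{2a})_a,(z'_{2b})_b,\ldots$ The vector
$\sum_az_{ka}y_{kab}$ depends only on variables which precede $z'_{kb}$.
Our sum is thus an analytic martingale, and Lemma \ref{2Dec} gives
$$
\Bignorm{\sum_{k,a,b}z_{ka}z'_{kb}\,y_{kab}}_2\approx
\Bignorm{\sum_{k,a,b}z_{ka}\zeta'_{kb}\,y_{kab}}_2.
$$
On the right, the $y_{kab}$ are still functions of the original variables
$z,z'$. Fix the $\zeta'_{kb}$. The vector $\sum_b\zeta'_{kb}y_{kab}$
depends only on variables which precede $z_{ka}$, so Lemma \ref{2Dec}
applies again and gives
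$$
\Bignorm{\sum_{k,a,b}z_{ka}\zeta'_{kb}\,y_{kab}}_2\approx
\Bignorm{\sum_{k,a,b}\zeta_{ka}\zeta'_{kb}\,y_{kab}}_2.
$$

Now fix $z$ and $z'$, which fixes the unitaries $v_k$. We apply
(\ref{2Alpha}) with $i=(k,a)$ and $j=(l,b)$, the vectors with $k\neq l$
being zero, and then Proposition \ref{4Spread}. Integrating in
$\zeta,\zeta'$ only, we obtain
$$
\Bignorm{\sum_{k,a,b}\zeta_{ka}\zeta'_{kb}\,y_{kab}}_2\approx
\gn{(y_{kab})_{k,a,b}}=N^{-\frac12}\gn{(v_ke_{ab}x_k)_{k,a,b}}
\approx\gn{(x_k)_k}.
$$
The constants do not depend on $z,z'$, and the result follows by
integration.
\end{proof}

\begin{proposition}\label{5Word}
If $M$ is divisible, then $\gamma(\rho)\lesssim1$.
\end{proposition}

\begin{proof}
Let $u_1,\ldots,u_N$ be unitaries of $M$ and let $x_1,\ldots,x_N\in Y$.
Choose $N\times N$ matrix units in $M$ whose diagonal is a partition, and
flat random unitaries $W_0,W_1,\ldots,W_N$ built on independent sets of
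variables. Define
\begin{align*}
B&=W_Nu_NW_{N-1}u_{N-1}\cdots W_1u_1W_0,\\
L_k&=W_Nu_N\cdots W_{k+1}u_{k+1}W_k,\\
R_k&=W_{k-1}u_{k-1}\cdots W_1u_1W_0,
\end{align*}
with $L_N=W_N$ and $R_1=W_0$. These are unitaries, and $B=L_ku_kR_k$ for
every $k$. Hence
\begin{equation}\label{5Identity}
\sum_kL_ku_kx_k=B\Bigl(\sum_kR_k^*x_k\Bigr).
\end{equation}

The element $R_k^*$ is the product of a unitary depending on
$W_0,\ldots,W_{k-2}$ and of $W_{k-1}^*$, in this order. Lemma \ref{5Chain},
applied to the sequence $W_0^*,\ldots,W_{N-1}^*$, shows that
$$
\Bignorm{\sum_kR_k^*x_k}_2\approx\gn{(x_k)_k}.
$$
Similarly $L_k$ is the product of a unitary depending on
$W_N,\ldots,W_{k+1}$ and of $W_k$. The same lemma, applied to the reversed
sequence $W_N,\ldots,W_1$ and to the vectors $u_Nx_N,\ldots,u_1x_1$, shows
that
$$
\Bignorm{\sum_kL_ku_kx_k}_2\approx\gn{(u_kx_k)_k}.
$$
Since $\norm{\rho(B)}\leq K$ at every point of the probability space,
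(\ref{5Identity}) implies that $\gn{(u_kx_k)_k}\lesssim\gn{(x_k)_k}$, with
a constant independent of $N$. Any contraction of $M$ is half the sum of
four unitaries, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{5Alpha}]
Assume that $w\neq0$. Let $M=A^{**}$ and let $\rho\colon M\to B(Y)$ be as
in Section 2. By Lemma \ref{2Transfer}, $\rho$ is $K$-admissible with
$K=C_X\norm{w}^2$. We treat the two summands of (\ref{2Types}) separately.

The algebra $M^{\rm f}$ is a direct product of algebras $M_n(Z_n)$, with
$Z_n$ abelian. Consider finitely many contractions of $M^{\rm f}$. Discard
their components for large $n$, and approximate the remaining matrix
entries by simple functions. This shows that they are simultaneous
$w^*$-limits of contractions lying in a common finite dimensional unital
$*$-subalgebra. By Lemma \ref{3Units}, the $w^*$-continuity of $\rho$ and
(\ref{2Bidual}), we deduce that
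\begin{equation}\label{5Finite}
\gamma\bigl(\rho\colon M^{\rm f}\to B(Y^{\rm f})\bigr)\leq K^{10}.
\end{equation}

The space $Y^\infty\subset X^{**}$ satisfies the assumptions of Section 4,
with the same constants as $X$. So Proposition \ref{5Word} applies to the
action of $M^\infty$ on $Y^\infty$. The projections of $Y$ onto $Y^{\rm f}$
and $Y^\infty$ have norm at most $K$. Together with (\ref{2Back}), this
bounds $\gamma(w)$ by a fixed power of $\norm{w}$ times a constant
depending only on $X$. We conclude by Corollary \ref{2Upgrade} and the
equivalence of Gaussian and Rademacher sums in $X$.
\end{proof}

We now drop property $(\alpha)$. Recall the constant $\kappa(w)$ from
(\ref{1Kappa}).

\begin{theorem}\label{5Abelian}
Let $X$ be an analytic UMD space, let $A$ be any $C^*$-algebra and let
$w\colon A\to B(X)$ be a bounded homomorphism. The following are
equivalent.
\begin{itemize}
\item[(i)] $\kappa(w)<\infty$.
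\item[(ii)] $w$ is $R$-bounded.
\item[(iii)] $w$ is matricially $R$-bounded.
\end{itemize}
\end{theorem}

\begin{proof}
As $X$ has finite cotype, we may work with Gaussian sums. Clearly (iii)
implies (ii) and (ii) implies (i). Assume (i), with $w\neq0$. Then
$\rho\colon A^{**}\to B(Y)$ is $K$-admissible for some $K$, by Lemma
\ref{2Transfer}. The proof of (\ref{5Finite}) made no use of the geometry
of $X$, so this estimate still holds. The space $Y^\infty$ is an analytic
UMD space, and it has property $(\alpha)$ by Proposition \ref{3Alpha}.
Hence $M^\infty$ acts $\gamma$-boundedly on $Y^\infty$, by Proposition
\ref{5Word}. Thus $w$ is $\gamma$-bounded by (\ref{2Back}), and Corollary
\ref{2Upgrade} gives (iii).
\end{proof}

\begin{corollary}\label{5Dichotomy}
Let $A$ be a $C^*$-algebra with no nonzero finite dimensional
$*$-representation and let $w\colon A\to B(X)$ be a nondegenerate bounded
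homomorphism. Assume either that $X$ is an analytic UMD space or that $A$
is nuclear. Then each of the conditions {\rm (i), (ii), (iii)} above holds
if and only if $X$ has property $(\alpha)$.
\end{corollary}

\begin{proof}
On any Banach space, (iii) implies (ii), and (ii) implies (i) because
$R$-bounded sets are $\gamma$-bounded. By Theorem \ref{3Main}, (i) implies
property $(\alpha)$. The latter implies (iii), by Theorem \ref{5Alpha} in
the first case and by \cite[Thm. 5.1]{LM1} in the second.
\end{proof}

\begin{remark}
The assumption on the finite dimensional representations of $A$ cannot be
omitted from Theorem \ref{3Main} or Corollary \ref{5Dichotomy}. If $A$ has
an irreducible representation on $\ell^2_n$, then it acts nondegenerately
and $\gamma$-boundedly on $\ell^2_n(Z)$ for every Banach space $Z$.
\end{remark}

\section{Examples and applications}

Let $G$ be a locally compact group and let $\pi\colon G\to B(X)$ be a
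bounded, strongly continuous representation. We say that $\pi$ extends to
$C^*(G)$, or to the reduced algebra $C^*_\lambda(G)$, if the homomorphism
$f\mapsto\int_Gf(t)\pi(t)\,dt$ on $L^1(G)$ is continuous for the
corresponding $C^*$-norm. The extension is then nondegenerate. We call
$\pi$ $R$-bounded, or $\gamma$-bounded, if its range is. Of the two
implications in \cite[Cor. 6.1]{LM1}, one turns out to hold for all groups
on analytic UMD spaces, while the other characterizes the amenable ones
among discrete groups.

\begin{corollary}\label{6Groups}\
\begin{itemize}
\item[(1)] Let $G$ be any locally compact group and let $X$ be an analytic
UMD space with property $(\alpha)$. Any bounded representation
$\pi\colon G\to B(X)$ which extends to $C^*(G)$ is $R$-bounded, and its
extension is matricially $R$-bounded.
\item[(2)] A discrete group $G$ is amenable if and only if, on all such
spaces, its $R$-bounded representations are exactly those which extend to
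$C^*(G)$.
\end{itemize}
\end{corollary}

\begin{proof}
In (1), the extension is matricially $R$-bounded by Theorem \ref{5Alpha}.
In particular it is $\gamma$-bounded on $L^1(G)$, so $\pi$ is
$\gamma$-bounded by \cite[Lem. 2.3]{LM1}, and hence $R$-bounded.

The `only if' part of (2) is \cite[Cor. 6.1]{LM1}. If $G$ is discrete and
not amenable, then by \cite{O2} it has a bounded representation on Hilbert
space which is not similar to a unitary one. This representation is
$R$-bounded, and it cannot extend to $C^*(G)$, by \cite{O1}.
\end{proof}

For an amenable group, $C^*_\lambda(G)$ acts nondegenerately and
$R$-boundedly on every Banach space, through the trivial representation.
The non-amenable case is quite different.

\begin{corollary}\label{6Reduced}
Let $G$ be a non-amenable locally compact group and let $X$ be an analytic
UMD space. Let $\pi\colon G\to B(X)$ be a bounded representation which
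extends to $w\colon C^*_\lambda(G)\to B(X)$. Then $w$ is $R$-bounded if and
only if $X$ has property $(\alpha)$.
\end{corollary}

\begin{proof}
Suppose that a nonzero finite dimensional unitary representation $\sigma$
is weakly contained in the regular one. By Fell's absorption principle, so
is $\sigma\otimes\overline{\sigma}$, which contains the trivial
representation. This forces $G$ to be amenable. Hence Corollary
\ref{5Dichotomy} applies to $C^*_\lambda(G)$.
\end{proof}

Theorem \ref{3Main} also has a consequence whose statement involves only
two operators.

\begin{corollary}\label{6Weyl}
Let $U,V$ be invertible operators on a Banach space $X$ such that
$UV=\lambda VU$, where $\lambda\in\Tdb$ is not a root of unity. If the sets
$\{U^n\,:\,n\in\Zdb\}$ and $\{V^n\,:\,n\in\Zdb\}$ are $\gamma$-bounded,
then $X$ has property $(\alpha)$.
\end{corollary}

\begin{proof}
Let $H$ be the discrete Heisenberg group, generated by $a,b$ and a central
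element $c$ with $ab=cba$. Then $\pi(c^la^mb^n)=\lambda^lU^mV^n$ defines a
$\gamma$-bounded representation of $H$. As $H$ is amenable, $\pi$ extends
to a $\gamma$-bounded unital homomorphism on $C^*(H)$, by
\cite[Thm. 4.4]{LM1}. This homomorphism vanishes on the closed ideal
generated by $c-\lambda1$, so it induces a $\gamma$-bounded unital
homomorphism on the quotient. Taking determinants, we see that a unital
$n$-dimensional representation of that quotient would force $\lambda^n=1$.
Hence Theorem \ref{3Main} applies.
\end{proof}

\begin{remark}
Let $(U_s)_{s\in\Rdb}$ and $(V_t)_{t\in\Rdb}$ be groups of operators
satisfying the Weyl relations $U_sV_t=e^{ist}V_tU_s$, as in \cite{NP}.
Corollary \ref{6Weyl}, applied to $U_1$ and $V_1$, shows that they cannot
both be $\gamma$-bounded unless the space has property $(\alpha)$. For
instance this never happens on the Schatten class $S^p$ when $p\neq2$.
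\end{remark}

The analytic UMD property entered our proof of Theorem \ref{5Alpha} only
through Lemmas \ref{4Small} and \ref{5Chain}. It does not follow from
property $(\alpha)$, see \cite{Qi}. So the following question is left open.

\smallskip
{\it Is every bounded homomorphism from a $C^*$-algebra into $B(X)$
$R$-bounded when $X$ is only assumed to have property $(\alpha)$?}

\smallskip
By Proposition \ref{3Alpha}, a positive answer would extend Corollary
\ref{5Dichotomy}, and the Gaussian form of Theorem \ref{5Abelian}, to all
Banach spaces.

\begin{thebibliography}{99}

\bibitem{Bu} A. Buchholz, {\it Operator Khintchine inequality in
non-commutative probability}, Math. Ann. 319 (2001), 1--16.

\bibitem{Ga} D. J. H. Garling, {\it On martingales with values in a complex
Banach space}, Math. Proc. Cambridge Philos. Soc. 104 (1988), 399--406.

\bibitem{Ha} U. Haagerup, {\it Solution of the similarity problem for
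cyclic representations of $C^*$-algebras}, Ann. of Math. 118 (1983),
215--240.

\bibitem{HM} U. Haagerup and M. Musat, {\it On the best constants in
noncommutative Khintchine-type inequalities}, J. Funct. Anal. 250 (2007),
588--624.

\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis,
{\it Analysis in Banach spaces}, Vols. I and II, Springer, 2016 and 2017.

\bibitem{Ka} R. V. Kadison, {\it On the orthogonalization of operator
representations}, Amer. J. Math. 77 (1955), 600--620.

\bibitem{KR} R. V. Kadison and J. R. Ringrose, {\it Fundamentals of the
theory of operator algebras}, Vols. I and II, Academic Press, 1983 and
1986.

\bibitem{KLW} N. J. Kalton, E. Lorist and L. Weis, {\it Euclidean
structures and operator theory in Banach spaces}, Mem. Amer. Math. Soc. 288
(2023), arXiv:1912.09347.

\bibitem{KL} C. Kriegler and C. Le Merdy, {\it Tensor extension properties
of $C(K)$-representations and applications to unconditionality}, J. Aust.
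Math. Soc. 88 (2010), 205--230.

\bibitem{LM1} C. Le Merdy, {\it $\gamma$-bounded representations of
amenable groups}, Adv. Math. 224 (2010), 1641--1671, arXiv:1003.1587.

\bibitem{LM2} C. Le Merdy, {\it A new approach to $\gamma$-bounded
representations}, arXiv:2402.10736.

\bibitem{LP} F. Lust-Piquard and G. Pisier, {\it Non commutative Khintchine
and Paley inequalities}, Ark. Mat. 29 (1991), 241--260.

\bibitem{NP} J. van Neerven and P. Portal, {\it The Weyl calculus for group
generators satisfying the canonical commutation relations},
arXiv:1806.00980.

\bibitem{O1} OpenAI, {\it Kadison's similarity theorem through uniform
derivation estimates}, preprint, September 2026, github.com/openai/math.

\bibitem{O2} OpenAI, {\it Unitarizability implies amenability for discrete
groups}, preprint, September 2026, github.com/openai/math.

\bibitem{DR} B. de Pagter and W. J. Ricker, {\it $C(K)$-representations and
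$R$-boundedness}, J. London Math. Soc. 76 (2007), 498--512.

\bibitem{P1} G. Pisier, {\it Some results on Banach spaces without local
unconditional structure}, Compositio Math. 37 (1978), 3--19.

\bibitem{P2} G. Pisier, {\it The similarity degree of an operator algebra},
St. Petersburg Math. J. 10 (1999), 103--146.

\bibitem{P3} G. Pisier, {\it Similarity problems and length}, Taiwanese J.
Math. 5 (2001), 1--17.

\bibitem{Qi} Y. Qiu, {\it On the UMD constants for a class of iterated
$L_p(L_q)$ spaces}, J. Funct. Anal. 263 (2012), 2409--2429.

\end{thebibliography}

\end{document}
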